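\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\reg}{\operatorname{reg}}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity one via fractional parts]
{Minimal log discrepancies of regularity one via fractional parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of Moraga's theorem that the minimal log
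discrepancies of $n$-dimensional klt singularities of regularity one satisfy the
ascending chain condition near zero. We read off a three-term recurrence from a
single dlt modification, and we conclude by comparing two fractional parts.
The argument allows boundaries and does not require $\qq$-factoriality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Shokurov conjectured that minimal log discrepancies in a fixed dimension satisfy
the ascending chain condition (ACC), provided the coefficients of the boundary
satisfy the descending chain condition (DCC). Together with lower semicontinuity,
for which Landi has recently given a proof~\cite{Lan26}, this would show that flips
terminate~\cite{Sho04}. The known cases of the ACC include surfaces, by work of
Alexeev and Shokurov (see~\cite{Ale93} and the appendix of~\cite{HL20}), toric
pairs~\cite{Amb06}, and exceptional singularities~\cite{Mor18,HLS19}.

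Exceptional singularities are those of regularity zero. The next case is regularity
one, in which the dual complex of every complement is a graph. Here Moraga proved
that the ACC holds near zero~\cite[Theorems 3 and 4.2]{Mor21}. Our purpose is to
give a simpler proof of this result. We keep Moraga's starting point: take a dlt
modification of a bounded complement, choose a curve of bounded degree in each
exceptional divisor, and intersect with these curves to obtain linear equations for
the log discrepancies. We simplify both the derivation of the equations and their
analysis.

All the curves that we need come from one statement. It is formulated over a base,
so it applies to an exceptional divisor whatever its center may be.

\begin{introthm}\label{introthm:curves}
For all positive integers $n$ and $N$, there is a positive integer $k=k(n,N)$ with
the following property. Let $(V,\Gamma)$ be a plt pair of dimension at most $n$ with
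$N(K_V+\Gamma)\sim 0$, let $S=\lfloor\Gamma\rfloor$, and let $g\colon V\to Z$ be a
fibration. Let $W,W'\subsetneq V$ be closed subsets, with $W$ of codimension at
least two. Then some fiber of $g$ contains an irreducible projective curve $C$ with
\[
C\subset V_{\rm sm}\setminus W,\qquad
C\not\subset W'\cup\supp\Gamma,\qquad
\Gamma\cdot C\le k,
\]
for which one of the following holds:
\begin{enumerate}
\item[(0)] no component of $S$ dominates $Z$, and $C$ is disjoint from $S$;
\item[(1)] $S$ is a prime divisor dominating $Z$, and $S\cdot C>0$; or
\item[(2)] $S$ has exactly two components $S_1$ and $S_2$, both dominate $Z$,
we have $S_1\cdot C=S_2\cdot C=1$, and $C$ is disjoint from $\supp(\Gamma-S)$.
\end{enumerate}
\end{introthm}

The proof combines two known arguments in one run of the minimal model program.
The degree bound comes from Birkar's boundedness of Fano varieties, as
in~\cite{Mor18} and~\cite[Theorem 1]{Mor21}. Case (2) is the $\pp^1$-link argument
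of~\cite[Proposition 2.1]{Fuj00} and~\cite[Proposition 5.1]{KK10}, which also
appears in~\cite{Mor21}.

The resulting equations always have the same form. Fix a positive integer $q$ and a
set $\cB\subset\rr_{\ge0}$. A \emph{$(q,\cB)$-chain} is a sequence of real numbers
$a_0,\dots,a_{r+1}$, with $r\ge1$, such that $a_1,\dots,a_r$ are positive, the ends
$a_0$ and $a_{r+1}$ lie in $\cB$ and are not both zero, and
\begin{equation}\label{eq:chain}
a_{i-1}+a_{i+1}=m_ia_i\qquad(1\le i\le r),
\end{equation}
where $m_i\in\zz$ for $1<i<r$ and $m_1,m_r\in\frac1q\zz$. The \emph{minimum} of the
chain is $\min\{a_1,\dots,a_r\}$. We impose no bound on $r$ or on the $m_i$.

\begin{introthm}\label{introthm:chains}
If $\cB$ satisfies the ACC, then so does the set of minima of $(q,\cB)$-chains.
\end{introthm}

The main simplification lies in the proof of this statement, which is elementary.
If $a=a_t$ is the minimum, then the fractional parts of $a_{t-1}/a$ and $a_{t+1}/a$
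add up to one of finitely many numbers. On the other hand, if $a$ strictly
increases, then along a subsequence neither fractional part increases and one of
them strictly decreases. The only tool is the classical determinant identity for
continued fractions.

These two statements yield Moraga's theorem in its general form for pairs. Taking
$\Delta=0$ and $X$ $\qq$-factorial gives~\cite[Theorem 3]{Mor21}.

\begin{introthm}\label{introthm:ACC}
Fix a positive integer $n$ and a DCC set $\Lambda\subset\qq\cap[0,1]$ whose
accumulation points are rational. Let $\mathcal M_{n,\Lambda}$ be the set of numbers
$\mld(X,\Delta;x)$, where $(X,\Delta;x)$ is an $n$-dimensional klt singularity of
regularity at most one with coefficients in $\Lambda$. Then there is a positive
integer $N=N(n,\Lambda)$ such that
\[
\mathcal M_{n,\Lambda}\cap\left(0,\tfrac1N\right)
\]
satisfies the ACC.
\end{introthm}

The proof in~\cite{Mor21} sorts the dual complexes into four types, builds auxiliary
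birational models for each type, and reduces to the ACC for the first several log
discrepancies of toric surface sub-pairs. It relies on a refined cone theorem for
nef curves, the boundedness up to flops of rationally connected Calabi--Yau
pairs~\cite{BDCS20}, the characterization of toric singularities by
complexity~\cite{MS21}, connectedness and collapsibility theorems for dual
complexes, and the toric ACC~\cite{Amb06}. We use none of these, and we invoke no
statement of~\cite{Mor21}. In particular, we neither need nor reprove its two
theorems on nef curves. Our inputs are the minimal model program, adjunction, and
the boundedness of complements and of Fano varieties. All of them are also inputs
of~\cite{Mor21}.

The two corollaries of~\cite{Mor21} can be recovered in the same way. The first
bounds the log discrepancy of a divisor that can be extracted on its own.

\begin{introcor}\label{introcor:extraction}
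For $n\ge2$ and $\Lambda$ as in Theorem~\ref{introthm:ACC}, there is a constant
$a(n,\Lambda)$ such that every singularity $(X,\Delta;x)$ of that theorem admits a
projective birational morphism $Y\to X$ with exactly one exceptional prime divisor
$E$, where $E$ has center $x$ and $a_E(X,\Delta)\le a(n,\Lambda)$. If $X$ is
$\qq$-factorial, then $E$ is the whole exceptional locus.
\end{introcor}

The second describes the accumulation points.

\begin{introcor}\label{introcor:accum}
If $\Lambda$ is finite, then the set of accumulation points of
$\mathcal M_{n,\Lambda}\cap(0,\frac1N)$ has no accumulation point other than zero.
\end{introcor}

\section{Preliminaries}

In this section, we fix notation and state the results that we quote. The ground
field is algebraically closed of characteristic zero, and varieties are
quasi-projective. A \emph{contraction} is a projective surjective morphism of normal
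varieties with connected fibers. It is a \emph{fibration} if it is not birational.

\subsection{Singularities and complements}
In this subsection, we follow the terminology of~\cite{KM98,Kol13}. A \emph{pair}
$(X,\Delta)$ consists of a normal variety and an effective $\qq$-divisor with
$K_X+\Delta$ $\qq$-Cartier. We write $a_E(X,\Delta)$ for the log discrepancy of a
prime divisor $E$ over $X$. The pair is \emph{$\epsilon$-lc} if all these numbers are
at least $\epsilon$, and $E$ is an \emph{lc place} if $a_E(X,\Delta)=0$. A
\emph{singularity} $(X,\Delta;x)$ is the germ of a pair at a closed point. If it is
klt, then $\mld(X,\Delta;x)$ is the least value of $a_E(X,\Delta)$ among the divisors
$E$ with center $x$.

\begin{definition}
Let $(X,\Delta)$ be a pair, $X\to Z$ a contraction, and $z\in Z$ a closed point. An
\emph{$N$-complement} of $(X,\Delta)$ over $z$ is a divisor $B\ge\Delta$ such that,
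over a neighborhood of $z$, the pair $(X,B)$ is lc and $N(K_X+B)\sim0$. When $X\to Z$
is the identity, we call $B$ an $N$-complement of the singularity. Over this
neighborhood, the log discrepancies of $(X,B)$ lie in $\frac1N\zz_{\ge0}$.
\end{definition}

The next result is~\cite[Theorem 1.8]{Bir19} when $\Lambda$ is finite. For the general
case, see~\cite[Theorem 1.2]{FM20} or~\cite[Theorem 1.8]{HLS19}.

\begin{theorem}\label{thm:complements}
For $n$ and $\Lambda$ as in Theorem~\ref{introthm:ACC}, there is a positive integer
$N=N(n,\Lambda)$ with the following property. Let $(X,\Delta)$ be an $n$-dimensional
lc pair with coefficients in $\Lambda\cup\{1\}$. Let $X\to Z$ be a birational
contraction such that $X$ is of Fano type over $Z$ and $-(K_X+\Delta)$ is nef over
$Z$. Then $(X,\Delta)$ has an $N$-complement over each closed point of $Z$. In
particular, each $n$-dimensional klt singularity with coefficients in $\Lambda$ has
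an $N$-complement.
\end{theorem}

\subsection{Dual complexes and regularity}
In this subsection, we spell out the hypothesis on the regularity. A \emph{dlt
modification} of an lc pair $(X,B)$ is a projective birational morphism
$f\colon Y\to X$ such that $Y$ is $\qq$-factorial, the pair defined by
$K_Y+B_Y=f^*(K_X+B)$ is dlt, and every exceptional prime divisor is a component of
$\lfloor B_Y\rfloor$. Such a morphism exists, and it can be chosen so that a given lc
place is a divisor on $Y$~\cite[Theorem 1.34 and Corollary 1.38]{Kol13}.

\begin{definition}
Let $(X,B;x)$ be an lc singularity, and shrink $X$ so that each lc center contains
$x$. Then $\reg(X,B;x)$ denotes the dimension of the dual complex of
$\lfloor B_Y\rfloor$ on a dlt modification. It does not depend on the
modification~\cite[Proposition 11]{dFKX17}. The \emph{regularity} of a klt singularity
$(X,\Delta;x)$ is the largest value of $\reg(X,B;x)$ among the lc singularities
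$(X,B;x)$ with $B\ge\Delta$.
\end{definition}

Thus $\reg(X,B;x)\le1$ means that no three components of $\lfloor B_Y\rfloor$ have a
common point. The dual complex is then a graph without loops. Its \emph{vertices} are
the components of $\lfloor B_Y\rfloor$, and the \emph{edges} joining two vertices are
the irreducible components of their intersection.

\subsection{Adjunction}\label{subsec:adjunction}
In this subsection, we recall the properties of the different; see
\cite[Proposition 16.6]{Kol92} and~\cite[Sections 4.1 and 4.2]{Kol13}. Let $(Y,B_Y)$
be a $\qq$-factorial dlt pair and $E$ a component of $\lfloor B_Y\rfloor$. Then $E$ is
normal and $(K_Y+B_Y)|_E=K_E+B_E$, where
\begin{equation}\label{eq:different}
B_E=\sum_P\Big(1-\frac1{d_P}\Big)P+(B_Y-E)|_E .
\end{equation}
Here $P$ runs over the prime divisors of $E$, and $d_P$ is a positive integer such
that $d_PD$ is Cartier at the generic point of $P$ for every Weil divisor $D$ on $Y$.
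The pair $(E,B_E)$ is dlt, and its lc centers are the lc centers of $(Y,B_Y)$ properly
contained in $E$. We have $\lfloor B_E\rfloor=(\lfloor B_Y\rfloor-E)|_E$, and $d_P=1$
for the components $P$ of this divisor. If $N(K_Y+B_Y)\sim0$, then $N(K_E+B_E)\sim0$.

\subsection{Mori fiber spaces}\label{subsec:mfs}
In this subsection, we list the remaining facts that we use.
\begin{enumerate}
\item[(a)] A plt pair $(V,\Gamma)$ has a small $\qq$-factorialization, and the
components of $\lfloor\Gamma\rfloor$ are pairwise disjoint; see
\cite[Corollary 1.37]{Kol13} and~\cite[Proposition 5.51]{KM98}.
\item[(b)] If $(V,\Gamma)$ is a $\qq$-factorial klt pair, $V\to Z$ is a contraction,
and $K_V+\Gamma$ is not pseudo-effective over $Z$, then some $(K_V+\Gamma)$-MMP over
$Z$ ends with a Mori fiber space~\cite[Corollary 1.3.3]{BCHM10}.
\item[(c)] Fix $n$ and $\epsilon>0$. The projective varieties $F$ of dimension at most
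$n$ that carry an $\epsilon$-lc pair $(F,\Gamma_F)$ with $-(K_F+\Gamma_F)$ ample form a
bounded family~\cite[Theorem 1.1]{Bir21}. Hence each of them has a very ample divisor
$H$ for which $-K_F\cdot H^{\dim F-1}$ is bounded above in terms of $n$ and $\epsilon$.
\end{enumerate}

\section{Curves on log Calabi--Yau pairs}

In this section, we construct the curves. By a general complete intersection curve in
a variety of dimension one, we mean the variety itself.

\begin{proof}[Proof of Theorem~\ref{introthm:curves}]
Call a prime divisor \emph{vertical} if it does not dominate $Z$. Enlarge $W$ so that
it contains the singular locus of $V$. Enlarge $W'$ so that it contains $\supp\Gamma$
and $g^{-1}(g(P))$ for each vertical component $P$ of $\Gamma$. Then a curve that lies
in a fiber, but not in $W'$, misses every vertical component of $\Gamma$. After passing
to a small $\qq$-factorialization and taking the preimages of $W$ and $W'$, we may
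assume that $V$ is $\qq$-factorial.

If no component of $\Gamma$ dominates $Z$, then a general complete intersection curve
in a general fiber of $g$ misses $W$ and $\Gamma$, and we are in case (0). Otherwise,
put $L=S$ if some component of $S$ dominates $Z$, and put $L=\Gamma$ if none does. The
log discrepancies of $(V,\Gamma)$ lie in $\frac1N\zz_{\ge0}$ and vanish only at the
components of $S$. Hence $(V,\Gamma-L)$ is $\frac1N$-lc. The divisor
$K_V+\Gamma-L\sim_\qq-L$ is not pseudo-effective over $Z$, so an MMP for it over $Z$
gives a birational map $V\dashrightarrow V'$ and a Mori fiber space $V'\to T$. The pair
induced on a general fiber $F$ of $V'\to T$ is $\frac1N$-lc and log Fano. By
\S\ref{subsec:mfs}(c), there is a very ample divisor $H$ on $F$ with
$-K_F\cdot H^{\dim F-1}\le k$, where $k$ depends only on $n$ and $N$.

The inverse map $V'\dashrightarrow V$ contracts no divisor. So it identifies an open
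set $U\subset V'$, whose complement has codimension at least two, with an open subset
of $V\setminus W$. Let $C\subset F$ be a general complete intersection curve of members
of $|H|$. It lies in $U$, and we regard it as a curve on $V$. It is not contained in
$W'$, and
\[
\Gamma\cdot C=-K_V\cdot C=-K_F\cdot C\le k.
\]
If no component of $S$ dominates $Z$, then we are in case (0).

Now suppose that some component of $S$ dominates $Z$, so that $L=S$. We claim that the
MMP contracts no component of $S$ and that the transform of $(V,\Gamma)$ stays plt.
Assume this up to a given step, so that the components of $S$ are still disjoint. If the
step contracted a component $S_1$, then a curve $\Sigma\subset S_1$ in the extremal ray
would satisfy $S\cdot\Sigma=S_1\cdot\Sigma<0$. This is impossible in a $(-S)$-MMP. The
step is crepant for $K_V+\Gamma$, so the only lc places of the next pair are again the
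components of $S$, and that pair is plt. This proves the claim.

The transform $S'$ of $S$ is ample over $T$ and $\rho(V'/T)=1$. So some component $S_1'$
is ample over $T$, and it meets $C$. If $S$ is prime, then we are in case (1). Otherwise,
every other component of $S'$ is disjoint from $S'_1$, and is therefore finite over $T$.
It follows that $\dim T=\dim V-1$ and that all components of $S'$ dominate $T$. Then
$C=F\simeq\pp^1$, we have $\Gamma\cdot C=2$, and every component of $S$ contributes at
least $1$ to this number. This is case (2).
\end{proof}

\section{Three-term recurrences}

In this section, we prove the ACC for the minima of chains. No geometry is involved.

\begin{proof}[Proof of Theorem~\ref{introthm:chains}]
Consider a $(q,\cB)$-chain with minimum $a=a_t$, where $1\le t\le r$. Put $u_i=a_i/a$, so
that $u_t=1$ and $u_i\ge1$ for $1\le i\le r$. Let $\theta,\theta'\in[0,1)$ be the
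fractional parts of $u_{t+1}$ and $u_{t-1}$, respectively. Since $u_{t-1}+u_{t+1}=m_t$,
we have
\begin{equation}\label{eq:sum}
\theta+\theta'\in\tfrac1q\zz\cap[0,2).
\end{equation}

We express $\theta$ in terms of the end $a_{r+1}$. Let $(b_i)$ and $(c_i)$, for
$t\le i\le r+1$, be the solutions of $y_{i+1}=m_iy_i-y_{i-1}$ ($t<i\le r$) with
\[
(b_t,b_{t+1})=(0,1),\qquad (c_t,c_{t+1})=(1,\lfloor u_{t+1}\rfloor).
\]
Then $u_i=c_i+\theta b_i$. The numbers $b_i$ and $c_i$ are integers for $i\le r$, and they
lie in $\frac1q\zz$ for $i=r+1$. For any two solutions $y$ and $z$ of the recurrence, the
determinant $y_iz_{i+1}-y_{i+1}z_i$ does not depend on $i$. Evaluating it at $i=t$, we get
\[
u_ib_{i+1}=u_{i+1}b_i+1,\qquad u_ic_{i+1}=u_{i+1}c_i-\theta\qquad(t\le i\le r).
\]
By induction, the first identity gives $b_i>0$ for all $i>t$. If $i<r$ and $c_i\ge1$, then
the right side of the second identity is at least $1-\theta>0$, so the integer $c_{i+1}$ is
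at least $1$. Hence $c_r\ge1$, and then $c_{r+1}\ge-\theta/u_r>-1$. Put $b=b_{r+1}$ and
$c=c_{r+1}$, and apply the same argument to the reversed chain. We obtain
\begin{equation}\label{eq:theta}
\theta=\frac{a_{r+1}/a-c}{b},\qquad \theta'=\frac{a_0/a-c'}{b'},
\end{equation}
where $b,c,b',c'\in\frac1q\zz$ satisfy $b,b'>0$ and $c,c'>-1$.

Suppose that there is a sequence of chains along which $a$ strictly increases. After
reversing some of the chains, we may assume that $a_{r+1}>0$ in each of them. After
passing to a subsequence, we may also assume that:
\begin{itemize}
\item $\theta+\theta'$ is constant, by~\eqref{eq:sum};
\item $a_0$ and $a_{r+1}$ are non-increasing, since $\cB$ satisfies the ACC; and
\item $b,c,b',c'$ are non-decreasing, since they lie in $\frac1q\zz$ and are bounded below.
\end{itemize}
Both numerators in~\eqref{eq:theta} are then non-negative and non-increasing, and the first
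one strictly decreases. So $\theta$ strictly decreases and $\theta'$ does not increase.
This contradicts the constancy of $\theta+\theta'$.
\end{proof}

\section{Minimal log discrepancies of regularity one}

In this section, we show that the log discrepancies on a dlt modification form a chain.
Theorem~\ref{introthm:ACC} and its corollaries are then deduced from this fact.

\begin{theorem}\label{thm:geometric-chain}
Fix integers $n\ge2$ and $N\ge1$, and a DCC set $\Lambda\subset\qq\cap[0,1]$. There are a
positive integer $q$ and an ACC set $\cB\subset\rr_{\ge0}$ with the following property. Let
$(X,\Delta;x)$ be an $n$-dimensional klt singularity with coefficients in $\Lambda$, and let
$B$ be an $N$-complement of it with $\reg(X,B;x)\le1$. Let $f\colon Y\to X$ be a dlt
modification of $(X,B)$ that contracts some divisor to $x$. Then
\[
\min\{a_E(X,\Delta)\mid E\subset Y\text{ is a prime divisor with }f(E)=\{x\}\}
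\]
is the minimum of a $(q,\cB)$-chain. If $\Lambda$ is finite, then $\cB$ has no accumulation
point other than zero.
\end{theorem}

\begin{proof}
Take $k=k(n,N)$ from Theorem~\ref{introthm:curves}, and put $M=kN\cdot N!$ and $q=M!$. Define
\begin{align*}
\cA&=\{\,j/N-\lambda\mid j\in\{0,\dots,N\},\ \lambda\in\Lambda\cup\{0\}\,\}\cap\rr_{\ge0},\\
\cB&=\{\,(\alpha_1+\dots+\alpha_M)/e\mid \alpha_1,\dots,\alpha_M\in\cA,\ e\in\zz_{>0}\,\}.
\end{align*}
Both sets satisfy the ACC, and $0\in\cA\subset\cB$. If $\Lambda$ is finite, then so is $\cA$,
and $\cB$ accumulates only at zero.

Shrink $X$ so that it is affine, $N(K_X+B)\sim0$, and every lc center of $(X,B)$ contains
$x$. The dual complex of $\lfloor B_Y\rfloor$ is a graph. For a vertex $D$, write
$a_D=a_D(X,\Delta)>0$. Since $a_D(X,B)=0$, we have
\begin{equation}\label{eq:pullback}
f^*(B-\Delta)=\sum_{D\text{ vertex}}a_DD+G,
\end{equation}
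where $0\le G\le B_Y-\lfloor B_Y\rfloor$. The components of $G$ are not exceptional, so its
coefficients lie in $\cA$. Likewise, $a_D\in\cA$ for each non-exceptional vertex $D$. We also
fix an effective divisor $\Theta$ on $Y$ such that $-\Theta$ is $f$-ample. It exists because,
for an $f$-ample Cartier divisor $H$, the coherent sheaf $f_*\mathcal O_Y(-H)$ on the affine
variety $X$ has rank one, and so has a non-zero section.

\medskip
\noindent\textit{Step 1:} We choose a curve $C_E$ in each exceptional vertex $E$.
\smallskip

We use the notation of \S\ref{subsec:adjunction}. Since no three vertices meet, the pair
$(E,B_E)$ is plt, and the components of $\lfloor B_E\rfloor$ are the edges at $E$. The other
coefficients of $B_E$ are at most $1-\frac1N$. By~\eqref{eq:different}, we have $d_P\le N$ for
all $P$, and $d_P=1$ unless $P$ is a component of $B_E-\lfloor B_E\rfloor$. Hence there is a
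closed set $W\subset E$, of codimension at least two in $E$, such that for every component $D$
of $B_Y$:
\begin{itemize}
\item $N!\,D$ is Cartier at each point of $E\setminus W$; and
\item $D$ is Cartier at each point of $E\setminus W$ outside $\supp(B_E-\lfloor B_E\rfloor)$.
\end{itemize}
Let $W'$ be the intersection of $E$ with the union of the other components of $B_Y+\Theta$. Let
$E\to Z$ be the fibration in the Stein factorization of $E\to f(E)$. We define $C_E$ to be the
curve that Theorem~\ref{introthm:curves} gives for $(E,B_E)$ and these data.

For each component $D$ of $B_Y$, the number $N!\,(D\cdot C_E)$ is an integer, and it is
non-negative if $D\ne E$. The non-zero coefficients of $B_Y$ are at least $\frac1N$,
so~\eqref{eq:different} yields
\begin{equation}\label{eq:degree}
\sum_{D\ne E}N!\,(D\cdot C_E)\le N\cdot N!\,\big((B_Y-E)\cdot C_E\big)
\le N\cdot N!\,(B_E\cdot C_E)\le M,
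\end{equation}
where the sum runs over the components of $B_Y$ other than $E$. In particular,
\begin{equation}\label{eq:inB}
N!\,(G\cdot C_E)/e\in\cB\quad\text{for every positive integer }e.
\end{equation}
Since $f$ contracts $C_E$, equation~\eqref{eq:pullback} gives
\begin{equation}\label{eq:relation}
\sum_{D\text{ vertex}}a_D\,(D\cdot C_E)+G\cdot C_E=0.
\end{equation}

\medskip
\noindent\textit{Step 2:} We prove the following form of the negativity lemma: if $I$ is a
non-empty set of exceptional vertices and $A=\sum_{D\in I}a_DD$, then $A\cdot C_E<0$ for some
$E\in I$.
\smallskip

Let $\mu\ge0$ be the largest number for which $\Theta-\mu A$ is effective. Some $E\in I$ is not
a component of $\Theta-\mu A$. By the choice of $W'$, the support of this divisor does not
contain $C_E$. Therefore $\mu\,(A\cdot C_E)\le\Theta\cdot C_E<0$.

\medskip
\noindent\textit{Step 3:} We write out the relation~\eqref{eq:relation}.
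\smallskip

Call a vertex \emph{central} if $f$ maps it to $x$. First, we check that $a_E\in\cB$ for every
non-central vertex $E$ adjacent to a central one. We may assume that $E$ is exceptional. The
edge joining the two vertices maps to $x$, so it does not dominate $Z$. Thus $C_E$ is in case
(0) of Theorem~\ref{introthm:curves}, and it meets no other vertex. Step 2 with $I=\{E\}$ shows
that $e=-N!\,(E\cdot C_E)$ is a positive integer. By~\eqref{eq:relation} and~\eqref{eq:inB}, we
get $a_E=N!\,(G\cdot C_E)/e\in\cB$.

Now let $E$ be central. Then $Z$ is a point, so in case $(j)$ of
Theorem~\ref{introthm:curves} there are exactly $j$ edges at $E$. In each case,
\eqref{eq:relation} expresses a multiple of $a_E$ as a sum of two terms.
\begin{enumerate}
\item[(2)] Two edges join $E$ to vertices $D$ and $D'$, which may coincide. The curve $C_E$
misses $\supp(B_E-\lfloor B_E\rfloor)$. So $E$ is Cartier along $C_E$, and $G\cdot C_E=0$
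by~\eqref{eq:different}. Hence
\[
a_D+a_{D'}=m\,a_E,\qquad m=-E\cdot C_E\in\zz.
\]
\item[(1)] One edge joins $E$ to a vertex $D$. By~\eqref{eq:degree}, we have
$N!\,(D\cdot C_E)\in\{1,\dots,M\}$. Hence
\[
a_D+\beta=m\,a_E,\qquad
\beta=\frac{G\cdot C_E}{D\cdot C_E}\in\cB,\qquad
m=-\frac{E\cdot C_E}{D\cdot C_E}\in\tfrac1q\zz.
\]
\item[(0)] There is no edge at $E$. Then
\[
0+\beta=m\,a_E,\qquad \beta=G\cdot C_E\in\cB,\qquad m=-E\cdot C_E\in\tfrac1q\zz.
\]
\end{enumerate}

\medskip
\noindent\textit{Step 4:} We assemble the chain.
\smallskip

Choose a central vertex whose log discrepancy is least among the central vertices. Let $I$ be
its connected component in the subgraph induced on the central vertices. Each vertex of $I$ has
at most two edges, so $I$ is a path or a cycle (possibly of length two). By Step 2
and~\eqref{eq:relation}, some $E\in I$ satisfies
\begin{equation}\label{eq:positive}
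E\text{ has a non-central neighbor,}\quad\text{or}\quad G\cdot C_E>0.
\end{equation}
In a cycle, every vertex is in case (2) and has only central neighbors, so~\eqref{eq:positive}
fails. Hence $I$ is a path $E_1,\dots,E_r$. Put $a_i=a_{E_i}$.

For $1<i<r$, the relation of Step 3 at $E_i$ reads $a_{i-1}+a_{i+1}=m_ia_i$ with $m_i\in\zz$.
On the left sides of the relations at $E_1,\dots,E_r$, exactly two terms do not come from a
neighbor in $I$. One occurs at $E_1$ and the other at $E_r$; if $r=1$, both occur at $E_1$. Call
them $a_0$ and $a_{r+1}$. Each of them is zero, a number $\beta$, or the log discrepancy of a
non-central neighbor. So both lie in $\cB$, and one of them is positive by~\eqref{eq:positive}.
Thus $a_0,\dots,a_{r+1}$ is a $(q,\cB)$-chain with the required minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:ACC}]
If $n=1$, the minimal log discrepancies have the form $1-\lambda$ with
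$\lambda\in\Lambda\cup\{0\}$, and the claim is clear. Let $n\ge2$. Take $N$ from
Theorem~\ref{thm:complements}, and then take $q$ and $\cB$ from
Theorem~\ref{thm:geometric-chain}.

Let $(X,\Delta;x)$ be as in the statement, and let $E$ be a divisor with center $x$ such that
$a_E(X,\Delta)=\mld(X,\Delta;x)<\frac1N$. Choose any $N$-complement $B$. By the definition of
regularity, $\reg(X,B;x)\le1$. The number $a_E(X,B)$ lies in $\frac1N\zz_{\ge0}$ and is at most
$a_E(X,\Delta)$, so it is zero. Hence $E$ is a divisor on some dlt modification of $(X,B)$. By
Theorem~\ref{thm:geometric-chain}, $\mld(X,\Delta;x)$ is the minimum of a $(q,\cB)$-chain. We
conclude by Theorem~\ref{introthm:chains}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{introcor:extraction}]
Let $N$, $q$ and $\cB$ be as in the previous proof. An ACC set is bounded above, so the minima
of $(q,\cB)$-chains have an upper bound $a(n,\Lambda)$. By~\cite[Lemma 1]{Xu14}, there is a
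birational contraction $X'\to X$ whose exceptional locus is a prime divisor $S$ over $x$, such
that $(X',\Delta'+S)$ is plt and both $-S$ and $-(K_{X'}+\Delta'+S)$ are ample over $X$. Here
$\Delta'$ is the strict transform of $\Delta$. Theorem~\ref{thm:complements} gives an
$N$-complement of this pair over $x$. Its push-forward $B$ is an $N$-complement of
$(X,\Delta;x)$ that has $S$ as an lc place.

By Theorem~\ref{thm:geometric-chain}, some lc place $E$ of $(X,B)$ with center $x$ satisfies
$a_E(X,\Delta)\le a(n,\Lambda)$. For a small rational $\epsilon>0$, the pair
$(X,(1-\epsilon)B+\epsilon\Delta)$ is klt and has log discrepancy less than $1$ at $E$.
By~\cite[Corollary 1.4.3]{BCHM10}, such a divisor is the only exceptional divisor of some
projective birational morphism $Y\to X$. If $X$ is $\qq$-factorial, then the exceptional locus
has pure codimension one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{introcor:accum}]
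We may assume that $n\ge2$. The set $\cB$ is bounded and accumulates only at zero, so the same
holds for
\[
\cE=\big\{\beta/\ell\ \big|\ \beta\in\cB,\ \ell\in\tfrac1{q\cdot q!}\zz_{>0}\big\}.
\]
Consider a sequence of $(q,\cB)$-chains whose minima $a$ are distinct and converge to $a_*>0$.
It suffices to show that $a_*\in\cE$. We use the notation of the proof of
Theorem~\ref{introthm:chains}. The determinant identity $c_rb-b_rc=1$ shows that $b\le1$
whenever $c<0$. Moreover, $-1<c\le a_{r+1}/a$, so $c$ is bounded. The same remarks apply to $b'$
and $c'$. After reversing some chains and passing to a subsequence, we may assume that
$a_{r+1}>0$, that $c$, $c'$ and $s=\theta+\theta'$ are constant, that each of $a_0,a_{r+1}$ is
constant or tends to zero, and that each of $b,b'$ is constant or tends to infinity.

Call the right end \emph{fixed} if $b$ and $a_{r+1}$ are positive constants, and similarly for
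the left end. If the right end is not fixed, then by~\eqref{eq:theta} the limit $\theta_*$ of
$\theta$ is $0$ when $b\to\infty$, and is $-c/b\ge0$ otherwise. In both cases,
$\theta\ge\theta_*$ and $\theta_*\in\frac1{q!}\zz$. If the left end is not fixed, the same holds
for the limit $\theta'_*$ of $\theta'$.

If both ends were fixed, the equation $\theta+\theta'=s$ would determine $a$. If neither were
fixed, it would force $\theta=\theta_*$, so all the numbers $a=a_{r+1}/(c+b\theta_*)$ would lie
in $\cE$. Both conclusions contradict the choice of the sequence. Hence exactly one end is fixed.
If it is the right end, then $a_*=a_{r+1}/\big(c+b(s-\theta'_*)\big)\in\cE$. The other case is
symmetric.
\end{proof}

\end{document}
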